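\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\par\noindent{\LARGE\bf
A short proof of the no-go theorem\\ on generalized conditional symmetries\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{145mm}{\small
Kunzinger and Popovych showed that a differential substitution and a hodograph transformation
turn the determining equation for generalized conditional symmetries of an evolution equation $u_t=H$
back into that equation.
We deduce this theorem from one observation:
on solutions of the differential constraint, the determining equation says that
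$H$ satisfies the same linear ordinary differential equation as~$u_t$.
The proof needs no compatibility theory, no commutators
and no change of variables in the determining equation.
The correspondences between symmetries, reducing ansatzes and families of solutions follow as corollaries.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A generalized conditional symmetry of an evolution equation amounts to
an ordinary differential equation in the space variable that is preserved by the evolution.
Such constraints were studied as invariant manifolds by Kaptsov~\cite{Kaptsov},
as compatible differential constraints by Olver~\cite{Olver},
and as symmetries by Fokas and Liu~\cite{FokasLiu} and Zhdanov~\cite{Zhdanov}.

Finding all of them is as hard as solving the equation itself.
For first-order constraints this was established for the heat equation in~\cite{FSSP}
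and for general $(1+1)$-dimensional evolution equations in~\cite{ZhdanovLahno};
see~\cite{BKP,KP2008} for other classes of equations.
For constraints of arbitrary order it is the no-go theorem of Kunzinger and Popovych \cite[Theorem~3]{KP}.
Their proof rewrites the determining equation in hodograph variables,
integrates the result by means of a fundamental system of solutions of a linear equation,
and removes the functions of integration by a time-dependent change of parameters.
The converse part rests on a count of invariant solutions \cite[Corollary~1]{KP},
which is derived from the Frobenius theorem and the completion of a system of vector fields by commutators.

The aim of this paper is a simpler proof of the same theorem. We treat all equations
\begin{equation}\label{EqEvol}
u_t=H(t,x,u_0,\dots,u_r),\qquad u_k=\p_x^ku,
\end{equation}
and constraints of every order $\rho\geqslant1$.
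The idea is to read the determining equation, in its original variables,
as a linear ordinary differential equation for~$H$, which $u_t$ satisfies automatically.
One direction of the theorem is then immediate.
The other follows by giving $u_t$ and~$H$ the same Cauchy data.

The ingredients have earlier sources.
For time-independent constraints, viewing $H$ as a symmetry of the constraint,
that is, as a solution of its linearization, is the basis of
\cite{LychaginLychagina,Svirshchevskii}; see also~\cite{Kruglikov}.
The homogeneous version of our linear equation is reached in~\cite{KP} after the change of variables.
Integrating in one variable after the other and finishing with a uniqueness argument
is the device of a classical proof of the Frobenius theorem \cite[Chapter~6]{Spivak}.
For evolution equations, systems in~$t$ obtained by freezing~$x$ occur in
\cite[Section~2]{Zhdanov} and \cite[Section~II]{DSS}.
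Neither these devices nor the statements below are claimed as new.
Our contribution is the short route to the no-go theorem.

All functions are smooth, and neighborhoods are shrunk when necessary.
The indices $a$ and~$b$ take the values $1,\dots,\rho$, with summation when repeated.
We put $\bar u=(u_0,\dots,u_{\rho-1})$ and work near a fixed point $p=(t_0,x_0,\bar u^0)$.
For a function $f(t,x)$, which may depend on parameters, we write
$f_k=\p_x^kf$ and $\bar f=(f_0,\dots,f_{\rho-1})$.
The result of substituting $u_k=f_k$ into a function~$g$ is denoted by~$g[f]$.
Apart from the chain rule and the inverse function theorem, only the following fact is used
\cite[Chapters~II and~V]{Hartman}:
the Cauchy problem for a smooth system of ordinary differential equations, solved for its highest derivatives,
has a unique local solution, and this solution is jointly smooth
in the independent variable, the initial data and the parameters.

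Section~\ref{SecCriterion} contains the observation on the determining equation,
and Section~\ref{SecNoGo} completes the proof of the no-go theorem.
In Section~\ref{SecReduction} we recover the accompanying results of~\cite{KP}
on ansatzes and families of solutions.

\section{Linear form of the criterion of conditional invariance}\label{SecCriterion}

An operator of order~$\rho$ in canonical form is $Q=(u_\rho-\eta(t,x,\bar u))\p_u$.
The $Q$-invariant functions are the solutions of the \emph{constraint}
\begin{equation}\label{EqConstraint}
u_\rho=\eta(t,x,\bar u).
\end{equation}
Restricting the total $x$-derivative and the function~$H$ to the constraint gives
\[
\hat D_x=\p_x+\sum_{k=1}^{\rho-1}u_k\p_{u_{k-1}}+\eta\,\p_{u_{\rho-1}},\qquad
\hat H=H(t,x,u_0,\hat D_xu_0,\dots,\hat D_x^ru_0).
\]
This formula for~$\hat H$ covers both cases $\rho>r$ and $\rho\leqslant r$.
The arguments of~$H$ are always understood to lie in its domain.
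The operator~$Q$ is a \emph{generalized conditional symmetry} of~\eqref{EqEvol}
when $\eta$ satisfies the \emph{determining equation}
\begin{equation}\label{EqDet}
\hat D_x^\rho\hat H=\eta_t+\eta_{u_{a-1}}\hat D_x^{a-1}\hat H.
\end{equation}
In~\cite{KP} our $\eta$ is denoted by~$\check\eta$,
and the right hand side of~\eqref{EqDet} by $\hat D_t\check\eta$.

\begin{lemma}\label{LemLinear}
Let $f(t,x)$ satisfy the constraint~\eqref{EqConstraint}, and consider the linear equation
\begin{equation}\label{EqLinear}
\p_x^\rho w=\eta_t[f]+\eta_{u_{a-1}}[f]\,\p_x^{a-1}w.
\end{equation}
The function $w=f_t$ always solves it.
The function $w=H[f]$ solves it if and only if \eqref{EqDet} holds at all the points $(t,x,\bar f(t,x))$.
\end{lemma}

\begin{proof}
The first claim is the $t$-derivative of the identity $f_\rho=\eta[f]$.
The same identity and the chain rule give $\p_x(g[f])=(\hat D_xg)[f]$ for every function $g(t,x,\bar u)$.
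Applying this repeatedly, starting with $g=u_0$, we get $H[f]=\hat H[f]$.
Starting with $g=\hat H$, we then get
\begin{equation}\label{EqChain}
\p_x^k(H[f])=(\hat D_x^k\hat H)[f],\qquad k\geqslant0.
\end{equation}
Hence \eqref{EqLinear} with $w=H[f]$ is, term by term, equation~\eqref{EqDet} evaluated at $(t,x,\bar f(t,x))$.
\end{proof}

\section{Solution families and the no-go theorem}\label{SecNoGo}

\begin{definition}
A function $f(t,x,\bar\varkappa)$, $\bar\varkappa=(\varkappa_1,\dots,\varkappa_\rho)$,
defined near a base point $(t_0,x_0,\bar\varkappa^0)$, is a \emph{regular family through~$p$} if
$\bar f=\bar u^0$ and $\det(\p f_{a-1}/\p\varkappa_b)\ne0$ at the base point.
\end{definition}

For such a family the points $(t,x,\bar f(t,x,\bar\varkappa))$ fill a neighborhood of~$p$,
by the inverse function theorem.

\begin{proposition}\label{PropFamily}
The function~$\eta$ satisfies~\eqref{EqDet} near~$p$ if and only if
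some regular family through~$p$ consists of common solutions of~\eqref{EqEvol} and~\eqref{EqConstraint}.
\end{proposition}

\begin{proof}
Let $f$ be such a family. By Lemma~\ref{LemLinear}, the function $H[f]=f_t$ solves~\eqref{EqLinear},
and so \eqref{EqDet} holds at all the points $(t,x,\bar f)$. These fill a neighborhood of~$p$.

Conversely, let $\eta$ satisfy~\eqref{EqDet}.
For $\bar\varkappa$ near~$\bar u^0$, define $\bar c=(c^1,\dots,c^\rho)(t,\bar\varkappa)$
by a Cauchy problem in~$t$, and then $f(t,x,\bar\varkappa)$ by a Cauchy problem in~$x$:
\begin{alignat}{2}
&c^a_t=(\hat D_x^{a-1}\hat H)(t,x_0,\bar c),\qquad&&\bar c\,|_{t=t_0}=\bar\varkappa,\label{EqCauchyT}\\
&f_\rho=\eta[f],&&\bar f\,|_{x=x_0}=\bar c.\label{EqCauchyX}
\end{alignat}
Since $\bar f(t_0,x_0,\bar\varkappa)=\bar\varkappa$, this is a regular family through~$p$.
By Lemma~\ref{LemLinear}, both $f_t$ and~$H[f]$ solve~\eqref{EqLinear}.
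By \eqref{EqCauchyX}, \eqref{EqCauchyT} and~\eqref{EqChain}, they have the same Cauchy data:
\[
\p_x^{a-1}f_t=c^a_t=(\hat D_x^{a-1}\hat H)[f]=\p_x^{a-1}(H[f])\qquad\mbox{at}\quad x=x_0.
\]
Uniqueness for~\eqref{EqLinear}, with $t$ and~$\bar\varkappa$ fixed, gives $f_t=H[f]$.
\end{proof}

The no-go theorem relates two systems.
The first one, for a tuple $\bar\theta=(\theta^1,\dots,\theta^\rho)$ of functions of $(t,x,\bar u)$, is
\begin{equation}\label{SysDet}
\theta^k=u_k\quad(1\leqslant k<\rho),\qquad\mbox{equation~\eqref{EqDet} for }\eta=\theta^\rho.
\end{equation}
The second one, for a tuple $\bar v=(v^0,\dots,v^{\rho-1})$ of functions of $(t,x,\bar\varkappa)$, is
\begin{equation}\label{SysEvol}
v^k=\p_x^kv^0\quad(1\leqslant k<\rho),\qquad v^0_t=H[v^0].
\end{equation}
It is the original equation, with $\bar\varkappa$ entering only as a tuple of parameters.
The \emph{differential substitution} introduces new unknown functions
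$\bar I=(I^1,\dots,I^\rho)$ of $(t,x,\bar u)$ by
\begin{equation}\label{EqSubst}
\bar\theta=-\Psi^{-1}\bar I_x,\qquad\Psi=(\p I^a/\p u_{b-1}),\qquad\det\Psi\ne0.
\end{equation}
The \emph{hodograph transformation} keeps $t$ and~$x$, and takes
$\bar\varkappa=\bar I$ as independent and $\bar v=\bar u$ as dependent variables.
Thus the hodograph image~$\bar v$ of~$\bar I$ is defined by
\begin{equation}\label{EqHod}
\bar I(t,x,\bar v(t,x,\bar\varkappa))=\bar\varkappa.
\end{equation}
By the inverse function theorem, the hodograph images are precisely
the tuples~$\bar v$ with $\det(\p v^{a-1}/\p\varkappa_b)\ne0$.

\begin{theorem}[{\cite[Theorem~3]{KP}}]\label{ThmNoGo}
The substitution~\eqref{EqSubst} followed by the hodograph transformation~\eqref{EqHod}
reduces system~\eqref{SysDet} to system~\eqref{SysEvol}.
That is, a tuple~$\bar\theta$ solves~\eqref{SysDet} near~$p$ if and only if
it has the form~\eqref{EqSubst} near~$p$ for some~$\bar I$ whose hodograph image solves~\eqref{SysEvol}.
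\end{theorem}

\begin{proof}
The $x$-derivative of~\eqref{EqHod} is $\bar I_x+\Psi\bar v_x=0$.
Hence \eqref{EqSubst} is equivalent to
\[
\bar v_x=\bar\theta(t,x,\bar v).
\]
The hodograph images that solve~\eqref{SysEvol} are exactly the tuples $\bar v=\bar f$,
where $f$ is a regular family of solutions of~\eqref{EqEvol} through~$p$.
For them the last relation reads $f_a=\theta^a(t,x,\bar f)$.
As the points $(t,x,\bar f)$ fill a neighborhood of~$p$, this says that
$\theta^k=u_k$ for $k<\rho$ and that $f$ satisfies~\eqref{EqConstraint} with $\eta=\theta^\rho$.
By Proposition~\ref{PropFamily}, a family~$f$ with these properties exists
if and only if $\bar\theta$ solves~\eqref{SysDet}.
\end{proof}

As in~\cite{KP}, the tuple~$\bar I$ has to be chosen suitably.
The Cauchy problem~\eqref{EqCauchyT} makes this choice in advance.

\begin{example}
For the heat equation $u_t=u_2$ and the constraint $u_3=0$ we have $\hat H=u_2$ and $\hat D_x\hat H=0$,
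so \eqref{EqDet} holds. Take $t_0=x_0=0$.
Then \eqref{EqCauchyT} gives $\bar c=(\varkappa_1+\varkappa_3t,\varkappa_2,\varkappa_3)$, and therefore
\[
f=\varkappa_1+\varkappa_2x+\varkappa_3\bigl(t+\tfrac12x^2\bigr),\qquad
\bar I=\bigl(u_0-xu_1+\tfrac12x^2u_2-tu_2,\ u_1-xu_2,\ u_2\bigr).
\]
Dropping the term $-tu_2$ leaves $\bar\theta=(u_1,u_2,0)$ unchanged.
However, it replaces $f$ by $\varkappa_1+\varkappa_2x+\frac12\varkappa_3x^2$,
which does not solve the heat equation for $\varkappa_3\ne0$.
\end{example}

\begin{remark*}
Take $\rho=1$, $\eta=A$ and $H=u_1-A+B$, where $A$ and~$B$ are arbitrary functions of $(t,x,u)$.
Then \eqref{EqDet} becomes $B_x+AB_u=A_t+BA_u$,
and Theorem~\ref{ThmNoGo} becomes the Frobenius theorem for the system $u_x=A$, $u_t=B$.
A proof that quotes the Frobenius theorem thus takes the analytic content of the statement for granted.
Here that content is proved in the second paragraph of the proof of Proposition~\ref{PropFamily}.
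\end{remark*}

\section{Ansatzes and conditional symmetry}\label{SecReduction}

In this section regular families and constraints are regarded as germs,
and changes of parameters map base points to base points.
Every regular family $F(t,x,\bar\varphi)$ through~$p$ defines an \emph{ansatz} $u=F(t,x,\bar\varphi(t))$.
The ansatzes defined by $F$ and~$f$ are \emph{equivalent} if
\begin{equation}\label{EqEquiv}
f(t,x,\bar\varkappa)=F(t,x,\bar\psi(t,\bar\varkappa)),\qquad\det(\p\psi^a/\p\varkappa_b)\ne0.
\end{equation}
If in addition $\bar\psi_t=0$, we call $f$ a \emph{reparameterization} of~$F$.
Relation~\eqref{EqEquiv} implies
\begin{equation}\label{EqResidual}
f_t-H[f]=\bigl(F_t-H[F]+\psi^a_tF_{\varphi^a}\bigr)\big|_{\bar\varphi=\bar\psi}.
\end{equation}
The ansatz \emph{reduces} equation~\eqref{EqEvol} to the system $\bar\varphi_t=\bar G(t,\bar\varphi)$ if
\begin{equation}\label{EqReduction}
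H[F]-F_t=G^a(t,\bar\varphi)F_{\varphi^a}.
\end{equation}
Differentiating in~$x$ shows that this agrees with \cite[Definition~2]{KP},
which requires the solution~$\bar G$ of the linear algebraic system
$\p_x^{b-1}(H[F]-F_t)=G^a\p_x^{b-1}F_{\varphi^a}$ to be independent of~$x$.

\begin{lemma}\label{LemAnsatz}
Every regular family through~$p$ satisfies exactly one constraint~\eqref{EqConstraint},
and every constraint arises in this way.
Two such families satisfy the same constraint if and only if they are related by~\eqref{EqEquiv}.
\end{lemma}

\begin{proof}
Given $F$, solve $\bar u=\bar F(t,x,\bar\varphi)$ as $\bar\varphi=\bar I(t,x,\bar u)$.
Then $F_\rho=\eta[F]$ holds exactly for $\eta=F_\rho(t,x,\bar I)$.
Given~$\eta$, solve~\eqref{EqConstraint} with the data $\bar F|_{x=x_0}=\bar\varphi$.

The change~\eqref{EqEquiv} preserves the constraint because $\bar\psi$ does not involve~$x$.
If $f$ and~$F$ satisfy the same constraint, put $\bar\psi=\bar I(t,x_0,\bar f(t,x_0,\bar\varkappa))$.
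This map is invertible in~$\bar\varkappa$,
and the two sides of the equality in~\eqref{EqEquiv} solve~\eqref{EqConstraint} with the same data at~$x_0$.
Hence they coincide.
\end{proof}

We now obtain Zhdanov's reduction theorem~\cite{Zhdanov} with its converse,
in the form of \cite[Theorem~2]{KP}, and the correspondences of \cite[Theorem~1 and Corollary~3]{KP}.

\begin{corollary}\label{CorReduction}
An ansatz reduces equation~\eqref{EqEvol} if and only if
the function~$\eta$ of its constraint satisfies~\eqref{EqDet}.
\end{corollary}

\begin{proof}
By Proposition~\ref{PropFamily} and Lemma~\ref{LemAnsatz}, equation~\eqref{EqDet} holds
if and only if \eqref{EqResidual} vanishes for some~$\bar\psi$ invertible in~$\bar\varkappa$.
Given such a~$\bar\psi$, the equality $\bar G(t,\bar\psi)=\bar\psi_t$ defines a~$\bar G$ satisfying~\eqref{EqReduction}.
Given~$\bar G$, solve the same equality for~$\bar\psi$ with $\bar\psi|_{t=t_0}=\bar\varkappa$.
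\end{proof}

\begin{corollary}\label{CorBijection}
Passing from a family to its constraint puts each of the following sets in bijection
with the set of canonical generalized conditional symmetries of~\eqref{EqEvol} of order~$\rho$ at~$p$:
\begin{enumerate}\itemsep=0ex
\item the ansatzes through~$p$ that reduce~\eqref{EqEvol}, up to equivalence;
\item the regular families of solutions of~\eqref{EqEvol} through~$p$, up to reparameterization.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first set, combine Lemma~\ref{LemAnsatz} and Corollary~\ref{CorReduction}.
For the second, the map is well defined and onto by Lemma~\ref{LemAnsatz} and Proposition~\ref{PropFamily}.
If two families of solutions $f$ and~$F$ have the same constraint,
then \eqref{EqEquiv} holds and \eqref{EqResidual} gives $\psi^a_tF_{\varphi^a}=0$.
Hence $\psi^a_t\p_x^{b-1}F_{\varphi^a}=0$ for all~$b$, and regularity forces $\bar\psi_t=0$.
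\end{proof}

These statements also describe the freedom in Theorem~\ref{ThmNoGo}.
Let $\bar\theta$ solve~\eqref{SysDet}.
For \emph{any} $\bar I$ satisfying~\eqref{EqSubst}, the relation $\bar v_x=\bar\theta(t,x,\bar v)$ shows that
the hodograph image is~$\bar F$ for a regular family~$F$ satisfying~\eqref{EqConstraint}.
By Proposition~\ref{PropFamily} and Lemma~\ref{LemAnsatz},
an invertible change $\bar I\to\bar\chi(t,\bar I)$ makes this image a solution of~\eqref{SysEvol}.
By Corollary~\ref{CorBijection}, the resulting tuple is unique up to invertible changes $\bar I\to\bar\chi(\bar I)$.

In~\cite{KP} the families of solutions are required to have \emph{essential} parameters.
This means that $f$ cannot be expressed through $t$, $x$ and fewer than~$\rho$ functions of~$\bar\varkappa$.
At generic points this is the same as regularity.
For completeness we include the argument of \cite[Lemma~2]{KP},
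with uniqueness for the Cauchy problems above replacing the count of constants used there.

\begin{proposition}
Let $f(t,x,\bar\varkappa)$ be a family of solutions of~\eqref{EqEvol} on an open set.
Its parameters are essential on every nonempty open subset
if and only if $W=\det(\p f_{a-1}/\p\varkappa_b)$ is nonzero on a dense subset.
\end{proposition}

\begin{proof}
On an open set where the parameters are not essential, $W=0$ by the chain rule.
Conversely, let $W=0$ on a nonempty open set~$V$.
Take the largest $m\geqslant0$ for which the $\bar\varkappa$-gradients of $f_0,\dots,f_{m-1}$
are linearly independent at some point $(t_0,x_0,\bar\varkappa^0)\in V$.
Then $m<\rho$, and near this point the $\bar\varkappa$-gradient of~$f_m$ is a linear combination of these gradients.
Completing $t,x,f_0,\dots,f_{m-1}$ to local coordinates, we see that
$f_m=\eta(t,x,f_0,\dots,f_{m-1})$ for some function~$\eta$.

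If $m=0$, then $f$ is locally independent of~$\bar\varkappa$.
If $m>0$, apply~\eqref{EqChain} with $m$ in place of~$\rho$.
Since $f_t=H[f]$, the tuple $(f_0,\dots,f_{m-1})|_{x=x_0}$ satisfies the differential equations in~\eqref{EqCauchyT}.
By uniqueness and smooth dependence for \eqref{EqCauchyT} and~\eqref{EqCauchyX},
$f$ is locally a smooth function of $t$, $x$ and the $m$ values $f_k(t_0,x_0,\bar\varkappa)$, $k<m$.
In both cases the parameters are not essential near the chosen point.
\end{proof}

\section{Conclusion}

The whole proof of the no-go theorem consists of Lemma~\ref{LemLinear}, Proposition~\ref{PropFamily}
and one differentiation of the identity~\eqref{EqHod}. It is short for three reasons.
\begin{enumerate}\itemsep=0ex
\item
The determining equation is evaluated on solutions of the constraint,
where it already has the form~\eqref{EqLinear}.
The total derivative operators never have to be transformed or commuted.
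\item
The Cauchy data at~$x_0$ evolve by~\eqref{EqCauchyT} from the start.
The difference $f_t-H[f]$ therefore vanishes by uniqueness,
and there is no need to expand it in a fundamental system and remove it afterwards.
\item
Lemma~\ref{LemLinear} is an equivalence, so it also gives the converse.
No count of the solutions of an incompatible system is required.
\end{enumerate}
The argument does not depend on which of $r$ and~$\rho$ is larger,
and the condition $H_{u_r}\ne0$ imposed in~\cite{KP} is never used.

\end{document}
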